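\documentclass[a4paper,UKenglish]{lipics-v2021}
\title{A Decidability Dichotomy for Constraint Automata on Words}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Decidability Dichotomy for Constraint Automata}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\ccsdesc[300]{Theory of computation~Logic and verification}
\keywords{constraint automata, constraint LTL, dichotomy, monadic second-order logic, well-quasi-order}
\hideLIPIcs

\newcommand{\pref}{\sqsubset}
\newcommand{\wpref}{\sqsubseteq}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\far}[2]{\langle #1\mid #2\rangle}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
We classify constraint automata with Boolean guards over every finite set of
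relations on words that are definable in monadic second-order logic on the
tree $\Sigma^*$. If no existential formula with regular constraints defines a
successor relation, then reachability, B\"uchi nonemptiness, and LTL
satisfiability are PSPACE-complete, with arbitrarily many registers and word
constants. Otherwise, finitely many regular constraints make reachability
undecidable and B\"uchi nonemptiness $\Sigma^1_1$-complete. It is decidable
which case holds. If the prefix order is one of the relations, the
undecidability results need neither regular constraints nor constants.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Decidability for constraint automata and constraint LTL has largely been
established one domain at a time: for integers with order and
periodicity~\cite{Cerans,DemriDSouza,DemriGascon}, for linear
orders~\cite{SegoufinTorunczyk}, and for words with the prefix and
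lexicographic orders~\cite{DemriDeters,KartzowWeidner}; see the
survey~\cite{DemriQuaas}. There are general sufficient conditions for
decidability~\cite{DemriDSouza,CKL}. In the other direction, Demri and
D'Souza~\cite{DemriDSouza} showed that a \emph{counting mechanism}, such as a
successor function, gives undecidability.
Michaliszyn~\cite{Michaliszyn} recently proved that prefix and suffix together
are PSPACE-complete, whereas adding infix incomparability makes reachability
undecidable. His counters are hidden: a value is the length of a path in a
nondeterministic relation. The question behind all these results is which
relations may be used in guards.

We answer this question for all relations, of any arity, that are definable in
monadic second-order logic (MSO) on the tree of words. The class contains the
prefix and lexicographic orders, longest common prefixes, and the relations
``$y\in xL$'' for regular $L$. Up to isomorphism, it contains all
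prefix-recognisable structures~\cite{Blumensath}, including $(\mathbb N,<)$,
$(\Z,<)$, and $(\mathbb Q,<)$ with their regular predicates.

We prove two theorems. In the presence of regular constraints, a definable
successor is the only obstruction to decidability. Every signature without one
is PSPACE-complete, and one can decide whether a signature has one. This is a
converse to the criterion of Demri and D'Souza. For signatures containing the
prefix order, the same classification holds without regular constraints. To
our knowledge, no classification of this generality was known.

The suffix, infix, and equal-length relations are not MSO-definable on the
binary tree, so our theorems complement those of~\cite{Michaliszyn} and do not
imply them. We leave open whether the undecidability half survives when both
the prefix order and regular constraints are absent.

\paragraph*{Results in a nutshell.}
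We study periodic families of words along a branch, which we call strips. If
some strip cannot be pulled apart without changing a relation, then it carries
a definable successor. With prefix but no regular constraints, we cannot
confine the registers to that strip. We then use ranks of cuts to construct
two step relations, one bounding the length of the other, and store counters
as path lengths. If every strip can be pulled apart, then a sufficiently
repetitive factor of a word can be duplicated by an embedding of the whole
structure into itself. These duplications generate a well-quasi-order, from
which we extract a finite abstraction.

Several ideas come from earlier work. Path lengths as counter values are
from~\cite{Michaliszyn}. Stretching runs along a well-quasi-order is due to
\v Cer\=ans~\cite{Cerans} for integers and to Kartzow and
Weidner~\cite{KartzowWeidner} for the prefix and lexicographic orders. The
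closest combinatorial results are those of Lopez~\cite{Lopez} and Dumas and
Lopez~\cite{DumasLopez}. They decide whether an MSO-interpreted class of finite
graphs is labelled-well-quasi-ordered, and the second paper extracts periodic
antichains and existentially transduces paths when it is not. We share their
plan of cutting long idempotent branches. Their results concern finite graphs
with arbitrary colourings. We need arbitrary arities, self-embeddings of an
infinite structure, and regular colourings or none, so we give independent
proofs.

\section{Model and proof strategy}
\label{sec:model}

Let $\Sigma$ be a finite nonempty alphabet. We write $\wpref$ for the prefix
order, $\pref$ for its strict version, and say that $y$ \emph{extends} $x$ if
$x\wpref y$. A relation on $\Sigma^*$ is \emph{tree-definable} if it is
MSO-definable in the tree $\Sigma^*$ with the successor functions
$x\mapsto xa$, $a\in\Sigma$. A \emph{signature} $\Gamma$ is a finite set of
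tree-definable relations, including equality. A \emph{regular constraint} is
an atom $x\in L$, with $L$ given by a finite automaton.

A constraint automaton over $\Gamma$ has finitely many states and finitely many
registers holding words. Each transition has a guard, which is a Boolean
combination of $\Gamma$-atoms over the old and new register values. Word
constants, when allowed, are written explicitly. Runs start in an initial state
with arbitrary values. \emph{Reachability} asks for a run to a given state.
\emph{B\"uchi nonemptiness} asks for a run with infinitely many visits to
accepting states.

We say that $\Gamma$ \emph{counts} if some existential formula over $\Gamma$
and regular constraints defines a relation of the form
\[
\{(uv^it,\;uv^{i+1}t):i\ge0\},\qquad v\ne\varepsilon .
\]
Existential formulas may negate atoms. By definition, adding regular languages
to $\Gamma$ does not affect whether it counts.

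\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a signature.
\begin{enumerate}
\item If $\Gamma$ does not count, then reachability and B\"uchi nonemptiness
over $\Gamma$ are PSPACE-complete, with arbitrarily many registers and word
constants. Both remain decidable if the input automaton may use arbitrary
regular constraints.
\item If $\Gamma$ counts, then, over $\Gamma$ with a suitable finite set of
regular languages, reachability is undecidable and B\"uchi nonemptiness is
$\Sigma^1_1$-complete.
\item Given MSO definitions of its relations, one can decide whether $\Gamma$
counts.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:prefix}
If $\Gamma$ counts and contains the prefix order, then reachability is
undecidable and B\"uchi nonemptiness is $\Sigma^1_1$-complete over $\Gamma$
alone, without regular constraints or word constants.
\end{theorem}

Section~\ref{sec:strips} shows that if $\Gamma$ does not count, then every strip
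has a clean cut. Sections~\ref{sec:reduction} and~\ref{sec:hidden} give the
undecidability results. Section~\ref{sec:decidability} turns clean cuts into
algorithms and completes both proofs.

Fix $\Gamma$ and a bound $r\ge2$ on its arities. The \emph{type} $\tp(\bar x)$
of a tuple is the set of $\Gamma$-atoms it satisfies. An \emph{embedding} is a
map that preserves types. It suffices to check this on tuples of length at most
$r$. An embedding $\Sigma^*\to\Sigma^*$ is a \emph{self-embedding}; it maps runs
of an automaton without constants to runs.

The \emph{skeleton} of a tuple is the tree whose nodes are $\varepsilon$, the
components, and their pairwise longest common prefixes. An edge from $p$ to
$pw$ has \emph{edge word} $w$. The \emph{shape} records this tree, the positions
of the components, and the first letter of each edge word. For a morphism
$\varphi$ on $\Sigma^+$, the \emph{$\varphi$-labelled skeleton} is the shape
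together with the $\varphi$-values of the edge words. It determines the labelled
skeleton of every subtuple.

We use Rabin's theorem that MSO on the tree is decidable~\cite{Rabin}, and two
standard consequences of the composition method for MSO on
trees~\cite{LauchliSavioz,Thomas}.
\begin{description}
\item[Composition.] One can compute a morphism $\varphi$ from $\Sigma^+$ onto a
finite semigroup such that $\varphi(w)$ determines the first letter of $w$, and
the $\varphi$-labelled skeleton of a tuple determines its type. Conversely,
every condition on labelled skeletons of tuples of a fixed length is
MSO-definable. Tree-definable relations are effectively recognised by
synchronous automata.
\item[Pumping.] Consider an MSO sentence about the tree with finitely many
marked sets and nodes. In every sufficiently long chain
$s_1\pref s_2\pref\cdots$ of a marked tree satisfying it, there are $i<j$ such
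that the sentence stays true when the marked part
$s_i\Sigma^*\setminus s_j\Sigma^*$ is repeated any positive number of times. The
required length depends only on the sentence.
\end{description}
Fix such a $\varphi$. For an idempotent $e$, put $L_e=\varphi^{-1}(e)$.

\section{Strips and the successor relation}
\label{sec:strips}

A \emph{strip} is given by words $u,v$ with $\varphi(v)$ idempotent, a finite set
$F$ disjoint from $u\Sigma^*$, and a finite nonempty set $T$ of words that do not
extend $v$. Its elements are the members of $F$ and the pairs
$(t,i)\in T\times\Z$. Such a pair has \emph{colour} $t$ and \emph{level} $i$. For
$i\ge1$ we identify it with the word $uv^it$. We write $(t,i)+N=(t,i+N)$.

The \emph{pattern} of a tuple records its components in $F$, the colours of the
other components, the order of their levels, and which levels differ by exactly
one. Suppose that all levels in a tuple are positive, that level $j\ge0$ is
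unoccupied, and that a higher level is occupied. The copy of $v$ starting at
$uv^j$ then lies inside an edge word, and repeating it does not change the
labelled skeleton. Hence \emph{the type of a tuple depends only on its pattern}.
We use this to assign types to tuples with arbitrary integer levels.
Translation of levels is then an automorphism of the strip. Every pattern of
length at most $r$ occurs within $F$ and any $2r-1$ consecutive levels.

Let $\bar y$ be a tuple over $T\times\Z$. Write $\bar x\ll\bar y$ if every level
of $\bar y$ exceeds every level of $\bar x$ by at least two. For any $\bar x$,
define
\[
\far{\bar x}{\bar y}=\tp(\bar x,\bar y+N),
\qquad\text{where }\bar x\ll\bar y+N .
\]
This depends only on the pattern of $\bar x$ and the pattern of $\bar y$.

A \emph{cut} is a partition $(P,Q)$ of the strip in which $P$ contains $F$ and all
sufficiently low levels, and $Q$ contains all sufficiently high levels. It is
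\emph{clean} if $\tp(\bar x,\bar y)=\far{\bar x}{\bar y}$ for all $\bar x$ from
$P$ and $\bar y$ from $Q$. Thus moving $Q$ far away changes no relation.

Let $Z\subseteq T\times\Z$ be finite. Its \emph{clusters} are its connected
components when elements are joined if their levels differ by at most one. A
\emph{copy} of $Z$ is its image under a colour-preserving map into $T\times\Z$
which, together with the identity on $F$, is an embedding.

\begin{lemma}
\label{lem:clusters}
If $\Gamma$ does not count, then every finite $Z\subseteq T\times\Z$ has a copy
whose clusters have at most $|T|$ elements.
\end{lemma}

\begin{proof}
Replace $Z$ by a copy with the largest number of clusters, and translate it so
that its levels lie in $\{1,\ldots,d\}$. Suppose that a cluster contains two
elements $x$ and $x+p$ of the same colour $t$, with $p\ge1$.

Let $\theta(a,b)$ say that there is a copy $g(Z)$ at positive levels such that
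$g(x)=a$, $g(x+p)=b$, and the displacements
$\operatorname{level}(g(z))-\operatorname{level}(z)$, for $z\in Z$, are all
congruent modulo $d+1$. This is an existential formula with regular
constraints: a colour and a residue specify a regular language, and so does a
member of $F$.

Take such a $g$. Elements with different displacements have images at least two
levels apart. Each cluster of $g(Z)$ therefore comes from a part of a single
cluster of $Z$, and the displacement is constant on that part. By maximality,
no cluster of $Z$ is divided. Hence $b=a+p$.

Conversely, translations show that $\theta(a,a+p)$ holds for every $a$ of colour
$t$ and level at least $d$. Restricting $a$ to $uv^d(v^p)^*t$ shows that $\Gamma$
counts, a contradiction. So no cluster repeats a colour.
\end{proof}

\begin{lemma}
\label{lem:clean}
If $\Gamma$ does not count, then every strip has a clean cut.
\end{lemma}

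\begin{proof}
Put $h=2r$ and $Z_n=T\times\{1,\ldots,n\}$ for $n\ge2h$. Label each element in the
first or last $h$ levels of $Z_n$ by its colour, the end it belongs to, and its
distance from that end. Take the copy of $Z_n$ from Lemma~\ref{lem:clusters} and
list its labelled clusters, up to translation, in increasing order. This gives
a word over a finite alphabet that does not depend on $n$.

If one such word is a subsequence of another, matching the clusters preserves
patterns and labels. By Higman's lemma~\cite{Higman}, there are $n$ and
arbitrarily large $n'$ with an embedding
\[
g:F\cup Z_n\to F\cup Z_{n'}
\]
that fixes $F$ and the first $h$ levels, and translates the last $h$ levels by
$n'-n$. For large $n'$, its image misses some level $p$ with $h<p\le n'-h$.
Let $Q$ consist of all levels above $n$ and the elements of $Z_n$ that $g$ maps
above $p$. Let $P$ be the rest. All levels up to $h$ lie in $P$, and all levels
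above $n-h$ lie in $Q$.

Take $\bar x$ from $P$ and $\bar y$ from $Q$, of total length at most $r$. By
shortening gaps at both ends, we can move them into $F\cup Z_n$ without changing
their joint pattern or their sides of the cut. Choose $\bar w$ in the last $h-1$
levels of $Z_n$ with the pattern of $g\bar y$. Choose $\bar x^\circ$ in $F$ and the
first $h-1$ levels with the pattern of $\bar x$. Then $g\bar x\ll g\bar y$,
$g\bar x\ll g\bar w$, and $\bar x\ll\bar w$, so
\[
\tp(\bar x,\bar y)=\tp(g\bar x,g\bar y)=\tp(g\bar x,g\bar w)
=\tp(\bar x,\bar w)=\far{\bar x}{g\bar y}.
\]
Also $g\bar x^\circ=\bar x^\circ$, $\bar x^\circ\ll g\bar y$, and
$\bar x^\circ\ll\bar y$, so
\[
\far{\bar x}{g\bar y}=\tp(\bar x^\circ,g\bar y)
=\tp(\bar x^\circ,\bar y)=\far{\bar x}{\bar y}.
\]
Thus the cut is clean.
\end{proof}

\section{Reduction from two-counter machines}
\label{sec:reduction}

An inequality between path lengths is enough to simulate counters. We write
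$U^n$ for the $n$-fold composition of a binary relation $U$.

\begin{lemma}
\label{lem:counters}
Let $U,V$ be binary relations defined by existential formulas over a signature.
Suppose that there are positive integers $a,b,c,d$ such that, for all
$i,j\ge0$, the relation
\[
U^{a+ic}\cap V^{b+jd}
\]
is nonempty if $i=j$ and empty if $j>i$. Then, over that signature, reachability
is undecidable and B\"uchi nonemptiness is $\Sigma^1_1$-complete.
\end{lemma}

\begin{proof}
A transition can test an existential formula by guessing its witnesses in
auxiliary registers. A counter occupies four registers $x,y,x',y'$.

To \emph{write} $i$, the automaton follows a $U$-path of length $a+ic$ and a
$V$-path of length $b+id$. It stores the ends of the first in $x,y$ and the ends
of the second in $x',y'$. To \emph{read} $j$, it follows a $V$-path of length
$b+jd$ from $x$ to $y$ and a $U$-path of length $a+jc$ from $x'$ to $y'$. Each
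operation is a loop that advances both paths together, preceded by a fixed
number of steps.

Suppose that $i$ was written and that reading $j$ succeeds. The pair $(x,y)$
gives $j\le i$, and $(x',y')$ gives $i\le j$. Conversely, a write can choose both
pairs in $U^{a+ic}\cap V^{b+id}$, after which reading $i$ can succeed.

While reading $j$, the automaton can note whether $j=0$ and write $j+1$, or
$j-1$ if $j>0$, into four spare registers. It then copies them back. This
implements increments, decrements, and zero tests. Every completed instruction
is correct, and every computation of a two-counter machine can be simulated.
Halting is undecidable~\cite{Minsky}.

For nondeterministic two-counter machines, the existence of a computation that
visits a given state infinitely often is $\Sigma^1_1$-hard~\cite{AlurHenzinger}.
We make only that state accepting, so an accepting run completes every loop it
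enters. Membership in $\Sigma^1_1$ holds because guards are decidable.
\end{proof}

If $\Gamma$ counts, take both $U$ and $V$ to be the successor relation and
$a=b=c=d=1$. This proves Theorem~\ref{thm:main}(2).

\section{Counting without regular constraints}
\label{sec:hidden}

In this section, $\Gamma$ contains the prefix order and some strip has no clean
cut. We construct $U$ and $V$ for Lemma~\ref{lem:counters} over $\Gamma$ alone.

For sets $P,Q$, let $\rk(P,Q)$ be the number of distinct functions
$\bar y\mapsto\tp(\bar x,\bar y)$ on $Q^r$, as $\bar x$ ranges over $P^r$. It is
monotone in both arguments. Put $\In(x)=x\Sigma^*$ and
$\Out(x)=\Sigma^*\setminus x\Sigma^*$. For fixed $k$, the statement
$\rk(\Out(x),\In(y))>k$ is existential: it asks for $k+1$ tuples and, for each
two of them, a tuple that distinguishes them.

The \emph{far rank} of a strip is the number of distinct functions
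$\bar y\mapsto\far{\bar x}{\bar y}$, for $r$-tuples $\bar x,\bar y$. If $\bar x$ has
positive levels and $j$ is large, this function is determined by the labelled
skeleton of $(\bar x,uv^j)$. Far ranks are therefore bounded, uniformly over all
strips.

Among the strips without a clean cut, choose a strip $E$ of maximal far rank
$k$. Adding a colour neither creates a clean cut nor lowers the far rank, so we
may assume $\varepsilon\in T$. Put $s_i=uv^i$. An element of positive level $i$
extends $s_i$ but not $s_{i+1}$.

\begin{lemma}
\label{lem:high}
Every cut $(P,Q)$ of $E$ satisfies $\rk(P,Q)>k$.
\end{lemma}

\begin{proof}
Let $Q'\subseteq Q$ consist of the levels at least two above all of $P$. Every
pattern occurs in $P$, and every pattern avoiding $F$ occurs in $Q'$. So
$\rk(P,Q')=k$. If $\rk(P,Q)=k$ too, then tuples from $P$ that agree on $Q'$ agree
on $Q$. Given $\bar x$ from $P$ and $\bar y$ from $Q$, choose
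$\bar x^\circ\ll\bar y$ in $P$ with the pattern of $\bar x$. The two tuples agree on
$Q'$, so $\tp(\bar x,\bar y)=\tp(\bar x^\circ,\bar y)=\far{\bar x}{\bar y}$. The
cut would be clean.
\end{proof}

Define $U(x,y)$ to mean that $x\pref y$ and that there is a set $B$ of at most
$|T|$ words such that
\[
\rk\bigl(\Out(x)\cup B_1,\ \In(y)\cup B_2\bigr)>k
\qquad\text{for every partition }B=B_1\cup B_2 .
\]
This is existential over $\Gamma$. It holds for $(s_i,s_{i+1})$ when $i$ is large.
Indeed, take for $B$ the elements of level $i$. Each partition of $B$ gives a cut
of $E$, and for large $i$ the finitely many witnesses from
Lemma~\ref{lem:high} can be translated to positive levels.

For $n\ge2$, define $V_n(x,y)$ to mean that some embedding $g$ of $F\cup Z_n$
into $\Sigma^*$ has $g(s_1)=x$ and $g(s_n)=y$. Here $Z_n=T\times\{1,\ldots,n\}$,
and $g$ need not fix $F$. This is also existential over $\Gamma$. It implies
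$x\pref y$ and holds for every pair $(s_i,s_{i+n-1})$ with $i\ge1$. The choice of
$E$ makes it a certificate of \emph{small} rank.

\begin{lemma}
\label{lem:low}
For some $n$, the formula $V_n(x,y)$ implies $\rk(\Out(x),\In(y))\le k$.
\end{lemma}

\begin{proof}
Otherwise, for every $n$, there is an embedding $g$ of $F\cup Z_n$ with witnesses
of rank greater than $k$ in $\Out(g(s_1))$ and $\In(g(s_n))$. Call these the left
and right witnesses. Mark each witness and each member of $g(F)$ individually,
and mark the image of each colour as a set.

A single MSO sentence says that a marking is of this form for some $n$. Indeed,
$g$ preserves the prefix order, so the chain of nodes of colour $\varepsilon$
defines the order and adjacency of levels. The sentence requires one word of
each colour on each level, the type prescribed by $E$ for each pattern of length
$r$, and the conditions on the witnesses.

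For large $n$, we can pump between $g(s_i)=u'$ and $g(s_j)=u'w$ for some $i<j$.
The repeated part contains the images of levels $i,\ldots,j-1$ and no witness.
Choose $m$ such that $v'=w^m$ has an idempotent value, and put $p=m(j-i)$. Let
$E'$ be the following strip on $u',v'$. Its fixed part consists of $g(F)$ and the
left witnesses. Its colours are those needed to contain the marked words in the
repeated parts and, after a multiple of $m$ repetitions, the right witnesses.

The witnesses show that $E'$ has far rank greater than $k$. The pumped markings
embed arbitrarily many consecutive levels of $E$ into $E'$, periodically. They
extend to an embedding $\gamma:E\to E'$ that maps $F$ into the fixed part and
satisfies $\gamma(x+p)=\gamma(x)+1$. The preimage under $\gamma$ of a clean cut of
$E'$ would be a clean cut of $E$. So $E'$ has none, contradicting the maximality
of $k$.
\end{proof}

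\begin{lemma}
\label{lem:hidden}
With $n$ as in Lemma~\ref{lem:low}, the relations $U$ and $V=V_n$ satisfy the
hypothesis of Lemma~\ref{lem:counters}.
\end{lemma}

\begin{proof}
First, a $U$-step spans at most $|T|$ consecutive $V$-steps. Suppose that
$U(x,y)$ holds with the set $B$, and that $x_0,\ldots,x_{|T|+1}$ is a $V$-path with
$x\wpref x_0$ and $x_{|T|+1}\wpref y$. One of the disjoint sets
$\In(x_j)\setminus\In(x_{j+1})$ misses $B$. Partition $B$ into its parts in
$\Out(x_j)$ and $\In(x_{j+1})$. Monotonicity gives
$\rk(\Out(x_j),\In(x_{j+1}))>k$, contrary to Lemma~\ref{lem:low}.

Let $\Lambda=\{(\alpha,\beta):\alpha,\beta\ge1,\ U^\alpha\cap V^\beta\ne\emptyset\}$.
Two paths with the same ends run along the same branch. Each $V$-step either
lies within a $U$-step or has a node of the $U$-path strictly inside it. Hence
\[
\beta\le(|T|+1)\alpha\qquad\text{for all }(\alpha,\beta)\in\Lambda .
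\]
The nodes $s_i$ show that $((n-1)\beta,\beta)\in\Lambda$ for all $\beta\ge1$.

Both relations are tree-definable. By composition, the words $y$ annotated with
a $U$-path and a $V$-path from a common prefix to $y$ form a regular language.
By Parikh's theorem~\cite{Parikh}, $\Lambda$ is a finite union of linear sets.
Every nonzero period has a positive first coordinate, and some period has a
positive second coordinate. Choose a period $(c,d)$ of maximal slope
$\lambda=d/c$, and let $(a,b)$ be the base of its linear set. Then
$(a+ic,b+id)\in\Lambda$ for all $i\ge0$, and $\beta-\lambda\alpha$ is bounded on
$\Lambda$ by a constant $C$.

Replace $(c,d)$ by a multiple such that $b-\lambda a+d>C$. If
$(a+ic,b+jd)\in\Lambda$, then $b-\lambda a+(j-i)d\le C$, and so $j\le i$.
\end{proof}

\section{PSPACE-completeness without counting}
\label{sec:decidability}

\subsection{Stretching the tree}

Let $K\ge2$, let $e$ be idempotent, and let $x_1,\ldots,x_K,z\in L_e$. Put
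$X=x_1\cdots x_K$. For a word $u$ and a set $S$ with
$uX\Sigma^*\subseteq S\subseteq ux_1\Sigma^*$, define
\[
f_S(ut)=uXzt\quad\text{if }ut\in S,\qquad
f_S(x)=x\quad\text{if }x\notin S .
\]
We say that $\Gamma$ \emph{stretches with constant $K$} if, for all such
$e,x_1,\ldots,x_K,z,u$, some $S$ makes $f_S$ a self-embedding. This map replaces
$X$ by $XzX$ in every word extending $uX$, and fixes every word outside
$ux_1\Sigma^*$. The set $S$ need not be a subtree.

The labelled skeleton of $f_S(\bar x)$ is determined by $e$, the labelled
skeleton of $(\bar x,u,uX)$, and the set of components that lie in $S$. So
``$f_S$ is an embedding'' is expressible in MSO and depends on $z$ only through
$e$. In particular, stretching with a given constant is decidable.

Stretching survives the addition of regular languages to $\Gamma$. Refine
$\varphi$ to recognise them. An idempotent of the refinement induces one of
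$\varphi$, so the same sets $S$ are available. On $S$, the map $f_S$ replaces a
factor $x_1$ by $Xzx_1$, which has the same refined value.

\begin{lemma}
\label{lem:stretch}
If every strip has a clean cut, then $\Gamma$ stretches with some constant.
\end{lemma}

\begin{proof}
Suppose that stretching fails for a large $K$, at $e,x_1,\ldots,x_K,z,u$. By
propositional compactness, there is a finite set $A$ such that no admissible $S$
makes $f_S$ an embedding on $A$. With $A$, $u$, $ux_1$, and $uX$ marked, this
failure is an MSO sentence depending only on $e$. Pump along the nodes
$ux_1\cdots x_i$, $i\ge2$. We obtain $X=\alpha v\beta$, where $x_1\wpref\alpha$,
$\alpha,v\in L_e$, and $\beta\in L_e\cup\{\varepsilon\}$, such that for every
$n\ge1$ the failure persists for $X_n=\alpha v^n\beta$ and a finite set
\[
A_n\subseteq F_0\cup\{wv^lt:l\ge0,\ t\in T\},\qquad w=u\alpha .
\]
Here $F_0$ and $T$ are finite and independent of $n$, the set $F_0$ is disjoint
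from $w\Sigma^*$, and no word of $T$ extends $v$. Call $l$ the \emph{height} of
$wv^lt$.

Consider the strip on $wv^{r+1}$ and $v$ with colours $T$, whose fixed part
consists of $F_0$ and the words of height at most $r$. Its level $i$ is height
$r+1+i$. Take a clean cut $(P,Q)$, translated so that all levels of $Q$ are at
least $r+2$. Put $S^*=\{wv^lt:(t,l+1)\in Q\}$.

We claim that raising the heights in $S^*$ by a sufficiently large amount
preserves types on $F_0\cup wv^*T$. A tuple of length $r$ misses some height
$j\le r$. Raise its components of height above $j$ by $r+2$. This repeats a copy
of $v$ inside an edge word, so it changes the type neither before nor after the
raising of $S^*$. The resulting tuple lies in the strip, and its components in
$Q$ are exactly those that came from $S^*$. The claim follows because the cut is
clean.

Let $n$ be so large that $S^*$ contains all heights from $n$ on. Put
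$S=S^*\cup uX_n\Sigma^*$, which is admissible and agrees with $S^*$ on $A_n$. For
$wv^lt\in S^*$ we have
\[
f_S(wv^lt)=wv^n\,(\beta z\alpha)\,v^lt .
\]
No word of $A_n\setminus S$ extends $wv^n$. So, in the image of a tuple from
$A_n$, the factor $\beta z\alpha$ lies inside an edge word and can be replaced by
$v$. Thus $f_S$ has the same effect on types as raising $S^*$ by $n+1$. For large
$n$ it is an embedding on $A_n$, a contradiction.
\end{proof}

\subsection{A well-quasi-order on configurations}

Assume from now on that $\Gamma$ stretches with constant $K$. Let $\preceq$ be the
least quasi-order on words that is compatible with concatenation and satisfies
\[
X\preceq XzX\qquad(e\text{ idempotent},\ X\in L_e^K,\ z\in L_e).
\]
Related words have the same $\varphi$-value, and a single letter is related only
to itself. For tuples, write $\bar x\preceq\bar y$ if they have the same shape and
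corresponding edge words are related. Applying a map $f_S$ for each rewriting
step gives the following property.
\begin{equation}
\label{eq:embedding}
\text{If }\bar x\preceq\bar y,\text{ then some self-embedding maps }\bar x
\text{ to }\bar y .
\end{equation}
Moreover, $\bar x\preceq\bar y$ implies the same relation between corresponding
subtuples. Indeed, an edge of the tuple either is part of an edge of the
subtuple or has no component of the subtuple below it.

A \emph{term} $\tau$ is built from letters by concatenation and $\omega$-powers.
Let $\tau(n)$ be the word obtained by reading $\omega$ as $n!$. Its value under
any morphism to a finite semigroup is constant for large $n$. Put
\[
D_\tau=\{w:w\preceq\tau(n)\text{ for all large }n\}.
\]

\begin{lemma}
\label{lem:wqo}
The relation $\preceq$ is a well-quasi-order, and there is a finite set
$\mathcal T$ of terms such that the sets $D_\tau$, $\tau\in\mathcal T$, cover
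$\Sigma^+$.
\end{lemma}

\begin{proof}
Call a set of words \emph{good} if it is well-quasi-ordered and covered by
finitely many sets $D_\tau$. Good sets are closed under subsets, finite unions,
and concatenation, and $\Sigma$ is good. By Simon's factorisation forest
theorem~\cite{Simon}, $\Sigma^+$ is obtained from $\Sigma$ by finitely many
applications of $W\mapsto W\cup WW\cup\bigcup_e(W\cap L_e)^+$. It therefore
suffices to show that $W^+$ is good whenever $W\subseteq L_e$ is good. For this,
it suffices to treat $Y^+$, where $Y=W^K$.

Let $X_0,\ldots,X_n\in Y$ and $Y_0,\ldots,Y_m\in L_e$. Suppose that there are
indices $0=j_0<\cdots<j_{n+1}=m+1$ with $j_i\equiv i\pmod 2$ and
\begin{equation}
\label{eq:match}
X_i\preceq Y_{j_i},\qquad X_i\preceq Y_{j_{i+1}-1}\qquad(0\le i\le n).
\end{equation}
Each product $Y_{j_i}\cdots Y_{j_{i+1}-1}$ has an odd number of factors. If it has
one, it is above $X_i$. Otherwise it is above $X_izX_i$, where $z\in L_e$ is the
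product of its inner factors. Hence $X_0\cdots X_n\preceq Y_0\cdots Y_m$.

Encode $X_0\cdots X_n$ by $X_0$, $X_n$, the parity of $n$, and the sequence of
triples $(X_{i-1},X_i,i\bmod2)$, $1\le i\le n$. By Higman's lemma, the codes are
well-quasi-ordered. Comparable codes give~\eqref{eq:match}, so $Y^+$ is
well-quasi-ordered.

Now let $D_{\tau_1},\ldots,D_{\tau_s}$ cover $Y$, with each of them meeting $Y$.
Let $\sigma$ be a product of an even number of these terms in which every pair
$\tau_a\tau_b$ occurs at both an even and an odd position. Take
$X_0,\ldots,X_n\in Y$ with $X_0\in D_{\tau_a}$ and $X_n\in D_{\tau_b}$. Use the
term $\tau_a\sigma^\omega\tau_b$ if $n$ is odd, and
$\tau_a\sigma^\omega\tau_b\tau_b$ if $n$ is even. In every sufficiently large
instance, matching the pair $(X_{i-1},X_i)$ inside the $i$th copy of $\sigma$
gives~\eqref{eq:match}. These finitely many terms cover $Y^+$.
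\end{proof}

\begin{lemma}
\label{lem:decidable}
Reachability and B\"uchi nonemptiness are decidable over $\Gamma$ with arbitrary
regular constraints.
\end{lemma}

\begin{proof}
Add the languages used by the automaton, including its constants as singletons,
to $\Gamma$. The signature still stretches. For states $p,q$, let $R_n(p,q)$ be
the set of pairs of register tuples joined by a run from $p$ to $q$ of length
between $1$ and $n$. It is effectively tree-definable, and it is upward closed
by~\eqref{eq:embedding}. There are finitely many shapes, so $\preceq$ is a
well-quasi-order on tuples of a fixed length. Hence $R_n=R_{n+1}$ for some $n$,
which we find using Rabin's theorem. Then $R_n$ is the transitive closure of the
transition relation, and this decides reachability.

To and Libkin~\cite{ToLibkin} show that, given a synchronous automaton for this
transitive closure, the configurations from which a regular set can be visited
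infinitely often form an effectively regular set. This decides B\"uchi
nonemptiness.
\end{proof}

\subsection{Reachability in polynomial space}

For $\tau\in\mathcal T$, let $M_\tau$ be the set of words $w$ such that every
$w'\succeq w$ lies in $D_\tau$. Any two words of $M_\tau$ have a common upper
bound $\tau(n)$. Also, every nonempty word is below a word of some $M_\tau$: the
nonempty finite set $\{\tau\in\mathcal T:w\in D_\tau\}$ can only shrink as $w$
increases, so we increase $w$ until this set is minimal.

A language that is upward closed under a well-quasi-order compatible with
concatenation is regular~\cite{EHR}. Thus every $M_\tau$, and the complement of
every $D_\tau$, is regular. Fix a morphism $\chi$ from $\Sigma^+$ onto a finite
semigroup that refines $\varphi$ and recognises $\Sigma$ and all these languages.
Like $\mathcal T$, it depends only on $\Gamma$.

Call a register \emph{frozen} if every transition copies it. We allow an initial
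condition $H$ on the frozen registers. It is \emph{admissible} if it is upward
closed under $\preceq$ and can be tested in polynomial space from the
$\chi$-labelled skeleton.

Word constants can be removed in this way. Introduce a frozen register for each
prefix of each constant, and let $H$ prescribe their values. All edge words of
that tuple are single letters, so it is related only to itself and $H$ is
admissible.

\begin{lemma}
\label{lem:pspace}
Reachability over $\Gamma$ from an admissible initial condition is in PSPACE.
\end{lemma}

\begin{proof}
A \emph{symbolic tuple} $J$ is a shape with a term from $\mathcal T$ on each edge,
having the prescribed first letter. Let $J(n)$ be the tuple with edge words
$\tau(n)$. Let $D_J$ be the set of tuples of this shape whose edge words lie in
the corresponding sets $D_\tau$. Every tuple belongs to some $D_J$, and is then
below $J(n)$ for all large $n$.

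Define a graph on pairs $(q,J)$. A vertex is initial if $q$ is initial and $J(n)$
satisfies $H$ for all large $n$. There is an edge $(p,I)\to(q,J)$ if, for all
large $n$, the configuration $(q,J(n))$ has a predecessor $(p,\bar x)$ with
$\bar x\in D_I$. The tuples with such a predecessor form a tree-definable set.
By composition, it is therefore equivalent to require this for infinitely
many~$n$.

\emph{Soundness.} We show that if the vertex $(q,J)$ is reachable, then for all
large $n$ some self-embedding maps $(q,J(n))$ to a reachable configuration. This
is clear for initial vertices. Along an edge, take the predecessor
$\bar x\in D_I$ of $J(n)$. For large $m$, one self-embedding maps $\bar x$ to
$I(m)$, and another maps $(p,I(m))$ to a reachable configuration. Apply their
composition to the transition from $\bar x$ to $J(n)$.

\emph{Completeness.} Let $C_t$ be the set of configurations reachable in exactly
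$t$ steps. It is upward closed. Indeed, we can apply the embedding
from~\eqref{eq:embedding} to an entire run; the frozen subtuple increases, so it
stays in $H$. We show by induction that the vertex $(q,J)$ is reachable whenever
$(q,J(n))\in C_t$ for all large $n$. For $t=0$ it is initial. For $t>0$, choose
predecessors in $C_{t-1}$. For infinitely many $n$ they have the same state $p$
and lie in the same $D_I$. This gives an edge from $(p,I)$, and upward closure
gives $(p,I(m))\in C_{t-1}$ for all large $m$. Finally, any
$(q,\bar x)\in C_t$ yields such a $J$, again by upward closure.

\emph{Complexity.} Vertices have polynomial size. To test an edge, guess a
$\chi$-labelled skeleton for the old and new tuples together. Check that it
satisfies a guard from $p$ to $q$, puts the old tuple in $D_I$, and gives the
new tuple the shape of $J$. An edge of $J$, with term $\tau$, is subdivided into
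edges with labels $m_1,\ldots,m_s$. It remains to check that
\[
\tau(n)\in\chi^{-1}(m_1)\cdots\chi^{-1}(m_s)\qquad\text{for all large }n .
\]
This language has a nondeterministic automaton with $O(s)$ states. Evaluate the
fixed term $\tau$ on its Boolean transition matrices, reading $\omega$ as the
idempotent power. This takes polynomial space. Initial vertices are tested by
evaluating terms under $\chi$. We can now guess a path vertex by vertex and
apply Savitch's theorem.
\end{proof}

\subsection{B\"uchi nonemptiness in polynomial space}

We describe an admissible condition that makes a loop repeatable. Constants are
kept in frozen registers, as above.

A \emph{block} for an idempotent $e$ is a tuple
\[
(x_1,\ x_1x_2,\ \ldots,\ X,\ Xz,\ Xt_1,\ldots,Xt_m),\qquad X=x_1\cdots x_K,
\]
where $x_1,\ldots,x_K,z\in L_e$ and no $t_i$ extends $z$. Two blocks \emph{match}
if they have the same shape and each two corresponding edge words lie in a
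common set $M_\tau$.

A \emph{certificate} for register tuples $\bar c,\bar d$ specifies pairwise
prefix-incomparable nodes and assigns some registers to them, at least one to
each. An unassigned register has the same value in $\bar c$ and $\bar d$, and this
value extends none of the nodes. For each node $u$, the certificate gives an
idempotent $e$, a word $y\in L_e$, and two matching blocks for $e$, the second
written with primes. The $i$th register assigned to $u$ must have the values
\[
uXt_i\ \text{ in }\bar c,\qquad uXzyX't_i'\ \text{ in }\bar d .
\]
We store a certificate as a tuple of words. It lists $\bar c$, $\bar d$, and, for
each $u$, the nodes $u$ and $uXzy$ and the two blocks prefixed by these nodes,
respectively. Its length is linear in the number of registers. For a fixed
assignment, being a certificate is an admissible condition. Since $Xz$ is a leaf
of its block, the edges of all the blocks are distinct edges of the stored
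tuple. They can therefore be increased independently.

\begin{lemma}
\label{lem:lasso}
An accepting run exists if and only if, for some accepting state $q$, there are
a reachable configuration $(q,\bar c)$, a nonempty run from it to $(q,\bar d)$,
and a certificate for $\bar c,\bar d$.
\end{lemma}

\begin{proof}
Given a certificate, increase each two corresponding edge words to a common
upper bound, and apply the resulting self-embedding to the runs. The constants
are unchanged, and the two blocks at each node $u$ are now equal. Stretching at
$u$, with the inserted word $zy$, maps $uXt_i$ to $uXzyXt_i$. It maps
$u\Sigma^*$ into itself and fixes all other words. The composition $f$ of these
maps, over all $u$, is a self-embedding with $f(\bar c)=\bar d$. The images of the
loop under $f^0,f^1,f^2,\ldots$ join to form an accepting run.

Conversely, take infinitely many configurations of an accepting run with the
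same accepting state. Pass to a subsequence in which each register is either
constant or has distinct values converging to an infinite branch. By Ramsey's
theorem, each limit branch factors as $p_0y_1y_2\cdots$, with all $y_i$ in one set
$L_e$. Choose the words $p_0$ pairwise prefix-incomparable and longer than all
constant register values.

We choose configurations $\bar c_1,\bar c_2,\ldots$ in this subsequence and nodes
$p_1,p_2,\ldots$ at factor boundaries of each branch. Given $p_{n-1}$, let $X_n$
consist of the next $K$ factors. Choose $\bar c_n$ so late that, on every branch,
the registers converging to it extend $p_{n-1}X_n$. Then choose
$p_n=p_{n-1}X_nz_n$, with $z_n\in L_e$, longer than their values. This gives an
$n$th block on each branch, placed at $p_{n-1}$.

For each edge word of each block, choose a $\tau\in\mathcal T$ such that $M_\tau$
contains a word above it. There are $n$ and $n'\ge n+2$ whose blocks have the
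same shapes and the same chosen terms, on all branches. Take $u=p_{n-1}$, and
let $y$ lead from $p_n$ to $p_{n'-1}$. Increase the edge words of these blocks
into the chosen sets $M_\tau$, and apply the resulting self-embedding to the run.
The images of $\bar c_n$ and $\bar c_{n'}$ have a certificate.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:prefix}]
Lemmas~\ref{lem:clean} and~\ref{lem:stretch} give
\[
\Gamma\text{ does not count}\ \Longrightarrow\
\text{every strip has a clean cut}\ \Longrightarrow\
\Gamma\text{ stretches}.
\]
If $\Gamma$ stretches, it does not count, by Lemmas~\ref{lem:decidable}
and~\ref{lem:counters}. So the three conditions are equivalent.

For part~(1), decidability is Lemma~\ref{lem:decidable}, and reachability is in
PSPACE by Lemma~\ref{lem:pspace}. For B\"uchi nonemptiness, guess an assignment
and store a certificate in additional frozen registers. Simulate the automaton,
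and check that it visits $(q,\bar c)$ and later $(q,\bar d)$ for an accepting $q$.
Lemmas~\ref{lem:pspace} and~\ref{lem:lasso} give the PSPACE bound. Hardness needs
only equality: two frozen registers with distinct values represent bits, and
one further register per bit simulates a machine with polynomial space.

Part~(2) was proved in Section~\ref{sec:reduction}. For part~(3), search in
parallel for a stretching constant and for a formula and words $u,v,t$ showing
that $\Gamma$ counts. Each candidate can be checked by Rabin's theorem, and
exactly one search succeeds.

Finally, if $\Gamma$ counts, then some strip has no clean cut. When $\Gamma$
contains the prefix order, Lemmas~\ref{lem:hidden} and~\ref{lem:counters} prove
Theorem~\ref{thm:prefix}.
\end{proof}

\section{Consequences}
\label{sec:consequences}

In LTL over $\Gamma$, atoms apply the relations of $\Gamma$ to terms
$\mathbf X\cdots\mathbf Xx$ denoting future values of variables.

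\begin{corollary}
\label{cor:ltl}
If $\Gamma$ does not count, then satisfiability of LTL over $\Gamma$, with word
constants, is PSPACE-complete. If $\Gamma$ counts, it is $\Sigma^1_1$-complete
after adding finitely many regular languages, and already over $\Gamma$ alone if
$\Gamma$ contains the prefix order.
\end{corollary}

\begin{proof}
The usual translation into automata~\cite{DemriDSouza,KartzowWeidner} uses
polynomially many registers and exponentially many states, with transitions
that can be generated in polynomial space. Our algorithm keeps only a bounded
number of states at a time, so it still runs in polynomial space. Conversely, a
formula can describe the accepting runs of an automaton, encoding states by
equalities between additional variables.
\end{proof}

\begin{corollary}
\label{cor:structures}
The classification applies to every relational structure that is
MSO-interpreted in the binary tree, with its regular predicates.
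\end{corollary}

\begin{proof}
Its universe can be taken to be a regular language. Add this language to the
signature and restrict all registers to it. Conversely, words outside the
universe satisfy no relation other than equality, so they can be handled
separately. The formula in Lemma~\ref{lem:clusters} can be taken on the part of
the strip inside the universe: the other elements can be moved freely to
separate clusters, and a clean cut of that part extends to the whole strip.
\end{proof}

The criterion is easy to apply. If $S=w\Sigma^*$, with $ux_1\wpref w\wpref uX$,
then $f_S$ simply inserts a word after $w$. This preserves the prefix order, the
lexicographic order, and longest common prefixes. We recover the PSPACE bound
of~\cite{KartzowWeidner} over finite alphabets, and any fixed regular languages
may be added.

There is no largest decidable signature. For distinct letters $a,b$, let
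$A(x,y)$ mean $y\in xa^+$, and let $B(x,y)$ mean $y\in xb^+$. The signature
$\{=,\wpref,A\}$ stretches: if $X\in a^+$, any $w$ works, and otherwise we let $w$
end with a letter of $x_2$ other than $a$. The same holds for $B$. Both
signatures are therefore PSPACE-complete. However,
$\exists z\,(A(x,z)\land B(z,y))$ defines the successor on $(ab)^*$, so
reachability over their union is undecidable by Theorem~\ref{thm:prefix}.

\end{document}
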